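\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}

\title{Inverse resonance scattering on the half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inverse problems, resonances, scattering phase, conformal mappings, Grunsky coefficients}

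\begin{document}

\begin{abstract}
We study the Dirichlet Laplacian on a half-plane with a compact bump or cavity. If the perturbation is even, then its shape is uniquely determined by the resonances, and also by the scattering phase. No smoothness, convexity or genericity is assumed, and the medium may have an unknown density. In addition:

1) the domain is recovered from the resonances near zero by an explicit recursion,

2) the sequences entering this recursion are characterized for non-degenerate even bumps,

3) the error of recovery from finitely many terms is estimated,

4) two sets of resonances determine a bump or cavity without any symmetry.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
This paper deals with the inverse resonance problem for local perturbations of the half-plane $\C_+=\{\Im z>0\}$, which model scattering by a rough surface or by an open cavity. We use the following domains.

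\begin{definition*}
$\cD_R$ is the set of simply connected domains $\Om\subset\C$ which coincide with $\C_+$ outside a compact subset of $\{|z|<R\}$, and $\cD=\bigcup_{R>0}\cD_R$. A domain $\Om\in\cD$ is a {\rm bump} if $\Om\subset\C_+$, and a {\rm cavity} if $\Om\supset\C_+$. It is {\rm even} if it is invariant under $z\mapsto-\bar z$.
\end{definition*}

Nothing else is required of the boundary. It need not be a graph, or even a curve. A \emph{density} is a positive function $\rho$ on $\Om$ such that $\rho,1/\rho\in L^\infty$ and $\rho=1$ near infinity. We consider the equation
\begin{equation}\label{eq}
-\Delta u=\la^2\rho u\quad\text{in }\Om,\qquad u|_{\partial\Om}=0.
\end{equation}
Solutions are understood in the weak sense, with $\chi u\in H^1_0(\Om)$ for all $\chi\in C_0^\infty(\C)$.

Let $\Lambda$ be the Riemann surface of $\log\la$, let $z=re^{i\theta}$, and let $H_n^{(1)},H_n^{(2)}$ be the Hankel functions. A point $\la\in\Lambda$ is a \emph{resonance} if \eqref{eq} has a solution $u\ne0$ which is outgoing, that is,
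\begin{equation}\label{out}
u=\sum_{n\ge1}u_nH_n^{(1)}(\la r)\sin n\theta\qquad\text{for large }r.
\end{equation}
This is the usual description of the poles of the continued resolvent, see \cite{DZ}. We write $\cR$ for the set of resonances. Multiplicities will not be needed.

For $\la>0$ the \emph{scattering matrix} $S(\la)$ is defined by $u^+=S(\la)u^-$, where
\begin{equation}\label{Sdef}
u=\sum_{n\ge1}\bigl(u_n^+H_n^{(1)}(\la r)+u_n^-H_n^{(2)}(\la r)\bigr)\sin n\theta\qquad\text{for large }r
\end{equation}
and $u$ solves \eqref{eq}. Its determinant is the limit of its upper left minors, and the argument of $\det S$ is the \emph{scattering phase}. Objects belonging to a second pair $(\wt\Om,\wt\rho)$ carry a tilde.

On the half-line the inverse resonance problem is well understood. Korotyaev \cite{K} solved it for Schr\"odinger operators, and Korotyaev and Mokeev \cite{KM} for Dirac operators. As in \cite{KM}, one asks four questions.
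\begin{enumerate}[(i)]
\item {\it Uniqueness.} Can two scatterers have the same resonances?
\item {\it Reconstruction.} How is the scatterer computed from them?
\item {\it Characterization.} Which data occur?
\item {\it Continuity.} Do close data come from close scatterers?
\end{enumerate}
Our aim is to treat these questions for a two-dimensional problem in which the variables do not separate and, as on the half-line, the scatterer may be rough. The situation differs from that of \cite{KM} in three respects.
\begin{enumerate}[(i)]
\item The resonances accumulate at zero on distant sheets of $\Lambda$. Only these resonances are used.
\item The Jost function is a Fredholm determinant, and it retains only the principal minors of an infinite matrix.
\item The Gelfand--Levitan--Marchenko equation is replaced by the algebraic relations among the Grunsky coefficients of a conformal map.
\end{enumerate}

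Further one-dimensional results are in \cite{BKW, Zw}, and stability for finite data is studied in \cite{MSW}. On the whole line resonances do not determine a potential in general, and evenness is a natural assumption there \cite{Zw}, as it is in Borg's theorem for an interval \cite{B}.

Much less is known in higher dimensions, see the survey \cite{DH}. Hassell and Zworski \cite{HZw} proved that a ball in $\R^3$ is determined by its resonances, and Christiansen \cite{C08} treated balls with the Neumann condition in odd dimensions. Compactness theorems are known for isophasal planar obstacles \cite{HZe} and for isoresonant potentials \cite{C17}. The closest result to ours is due to Zelditch \cite{Ze}. He recovers a mirror symmetric pair of planar obstacles, among such pairs, assuming that the boundary is real analytic and that the bouncing ball orbit is non-degenerate and has isolated length. His method finds Taylor coefficients of the boundary from wave invariants, so analyticity is essential for it. We know of no published uniqueness theorem for an infinite-dimensional class of non-analytic Euclidean scatterers, apart from those which reduce to one dimension.

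Two ingredients of our proof have precedents. The leading low energy behaviour of a planar obstacle is governed by its capacity \cite{CD}; relations between different sheets of $\Lambda$ are studied in \cite{CH}. The full matrix of polarization tensors of a planar inclusion is related to its conformal map and to the Grunsky coefficients \cite{CKL, KLL}. We show that the resonances give the upper left minors of such a matrix, and that these minors suffice.

\subsection{Main results}
We begin with uniqueness.

\begin{theorem}\label{t1}
Let $\Om,\wt\Om\in\cD$ be even, and let $\rho,\wt\rho$ be arbitrary densities. Suppose that for some $\ve>0$ one of the following holds:
\begin{enumerate}[a)]
\item $\cR\cap\{|\la|<\ve\}=\wt\cR\cap\{|\la|<\ve\}$;
\item $\det S(\la)=\det\wt S(\la)$ for $0<\la<\ve$.
\end{enumerate}
If each of the two domains is a bump or a cavity, then $\Om=\wt\Om$. If $\Om$ is a cavity other than $\C_+$, or a bump such that $\C_+\setminus\Om$ has an interior point, then $\Om=\wt\Om$ with no further condition on $\wt\Om$.
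\end{theorem}

\begin{remark}
The densities need not be even, known or equal. We make no claim about recovering them.
\end{remark}

Next we describe how the shape is encoded in the resonances. For $\Om\in\cD$ there is a unique conformal map $g$ of $\Om$ onto $\C_+$ such that near infinity
\begin{equation}\label{g}
g(z)=z+\sum_{n\ge1}a_nz^{-n},\qquad a_n\in\R.
\end{equation}
We put $f=g^{-1}$. The sequence $(a_n)$ determines $f$ on $\C_+$, and hence $\Om=f(\C_+)$. The domain is even if and only if $a_2=a_4=\dots=0$. The Grunsky coefficients $\gamma_{mn}$ and their determinants are given by
\begin{equation}\label{gr}
\log\frac{g(z)-g(w)}{z-w}=-\sum_{m,n\ge1}\gamma_{mn}z^{-m}w^{-n},\qquad
\Delta_k=\det(\gamma_{mn})_{m,n=1}^k,\quad \Delta_0=1.
\end{equation}

\begin{definition*}
For $k\ge1$, $\cL_k$ is the set of all finite non-zero limits of the sequences $\la_j^{2k}\log\la_j$, where $\la_j\in\cR$ and $|\la_j|\to0$.
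\end{definition*}

\begin{theorem}\label{t2}
Let $\Om\in\cD$ and let $\rho$ be any density.
\begin{enumerate}[i)]
\item Suppose that $\Delta_{k-1}\ne0$. If $\Delta_k=0$, then $\cL_k$ is empty. Otherwise
\begin{equation}\label{lim}
\cL_k=\Bigl\{\frac{2^{2k-1}((k-1)!)^2}{c_k}\Bigr\},\qquad c_k=\frac{\Delta_k}{\Delta_{k-1}}.
\end{equation}
\item If $\Om$ is a bump and $\C_+\setminus\Om$ has an interior point, then all $\Delta_k\neq0$ and all $c_k>0$. If $\Om\ne\C_+$ is a cavity, then all $\Delta_k\neq0$ and all $c_k<0$.
\end{enumerate}
\end{theorem}

\begin{remark}
1) Thus the resonances contain a string for each $k$, along which $|\la|^{2k}|\arg\la|$ has a positive limit. The first string gives $c_1=a_1$, which for a bump is the half-plane capacity.

2) If $\Om=\C_+\cap\{|z|>1\}$ and $\rho=1$, then $g=z+1/z$ and $c_k=1/k$. The $k$th string consists of zeros of $H_k^{(1)}$.
\end{remark}

We call $\Om$ \emph{non-degenerate} if $\Delta_k\ne0$ for all $k$, and then call $c_k$ its \emph{threshold constants}. By Theorem \ref{t2}, both this property and the constants can be read from $\cR$.

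The determinant $\Delta_k$ is a universal polynomial in $a_1,\dots,a_{2k-1}$. Let $P_k(a_1,\dots,a_{2k-2})$ be its value at $a_{2k-1}=0$. Any sequence of non-zero real numbers $c_k$ generates a sequence $(a_n)$ by
\begin{equation}\label{rec}
a_{2k-1}=c_k-\frac{P_k(a_1,\dots,a_{2k-2})}{c_1\cdots c_{k-1}},\qquad a_{2k}=0,\qquad k\ge1.
\end{equation}
The first terms are
$$
a_1=c_1,\qquad a_3=c_2-\frac{a_1^2}{2},\qquad a_5=c_3-a_1a_3-\frac{a_1^3}{3}+\frac{a_3^2}{a_1}.
$$

\begin{theorem}\label{t3}
\begin{enumerate}[i)]
\item If $\Om\in\cD$ is even and non-degenerate, then the coefficients in \eqref{g} are obtained from its threshold constants by \eqref{rec}.
\item The mapping $\Om\mapsto(c_k)_{k\ge1}$ is a bijection from the set of even non-degenerate bumps onto the set of positive sequences for which \eqref{rec} gives $\sup_n|a_n|^{1/n}<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
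No univalence condition appears in ii). It follows from the positivity of the $c_k$.
\end{remark}

We turn to continuity and to recovery from finitely many strings.

\begin{theorem}\label{t4}
Let $\Om$, $\wt\Om$ and $\Om_j$, $j\ge1$, be even non-degenerate domains in $\cD_R$.
\begin{enumerate}[i)]
\item The maps $f_j$ converge to $f$ locally uniformly in $\C_+$ if and only if $c_k(\Om_j)\to c_k(\Om)$ for every $k$.
\item If $c_k=\wt c_k$ for $k\le N$, then
\begin{equation}\label{stab}
|f(w)-\wt f(w)|\le8R\Bigl(1+\frac{\Im w}{2R}\Bigr)^{-2N-1},\qquad w\in\C_+.
\end{equation}
Suppose also that $N\ge2$, and that both maps are continuous on $\overline\C_+$ and satisfy $|f(x+iy)-f(x)|\le Ky^\varkappa$ for $x\in\R$, $0<y\le R$, with some $K,\varkappa>0$. Then the Hausdorff distance between $\partial\Om$ and $\partial\wt\Om$ is at most
$$
2K\Bigl(\frac{2R\log N}{N}\Bigr)^{\varkappa}+\frac{8R}{N}.
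$$
\end{enumerate}
\end{theorem}

\subsection{Domains without symmetry}
On an interval one spectrum determines an even potential, and two spectra determine an arbitrary one \cite{B}. The second statement also has an analogue here.

Let $\Om$ be a bump or a cavity which differs from $\C_+$ only within a compact subset of $\{\Re z>0\}$. This can always be arranged by a translation. Put a wall along the imaginary axis and consider \eqref{eq} in $Q=\Om\cap\{\Re z>0\}$, with the Dirichlet or the Neumann condition on the wall. Denote the two sets of resonances by $\cR_D$ and $\cR_N$. In \eqref{out} they involve only even and only odd $n$, respectively.

\begin{theorem}\label{t5}
Let $\Om,\wt\Om$ be two such domains, with arbitrary densities. If $\cR_D\cup\cR_N$ and $\wt\cR_D\cup\wt\cR_N$ coincide in $\{|\la|<\ve\}$ for some $\ve>0$, then $\Om=\wt\Om$.
\end{theorem}

\begin{remark}
We do not know whether, for $\rho=1$, the single set $\cR$ determines an arbitrary bump up to translation and reflection. Nor do we solve the problem for obstacles in the whole plane. There the modes $\cos k\theta$ and $\sin k\theta$ contribute at the same order, and our argument cannot tell them apart.
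\end{remark}

\section{Preliminary}

\subsection{Conformal maps}
We use two classical facts \cite{P}. First, a univalent function $z+O(1/z)$ on $\{|z|>R\}$ takes every value of modulus greater than $2R$. Second, the Faber polynomial $F_m$ of the series \eqref{g} is real and monic of degree $m$, depends only on $a_1,\dots,a_{m-1}$, and satisfies
\begin{equation}\label{faber}
F_m(g(z))=z^m+m\sum_{n\ge1}\gamma_{mn}z^{-n}.
\end{equation}

\begin{lemma}\label{l1}
Let $\Om,\wt\Om\in\cD_R$.
\begin{enumerate}[i)]
\item The map \eqref{g} exists and is unique, and the series converges in a neighbourhood of $\{|z|\ge R\}$.
\item The function $f-\wt f$ extends analytically to $(\C\cup\{\infty\})\setminus[-2R,2R]$, where $|f-\wt f|\le8R$.
\item Each $\gamma_{mn}$ is a universal polynomial in $a_1,\dots,a_{m+n-1}$, and
\begin{equation}\label{tri}
\Delta_k=\Delta_{k-1}a_{2k-1}+P_k(a_1,\dots,a_{2k-2}).
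\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
i) We have $\Om\in\cD_{R'}$ for some $R'<R$. The set $\{x\in\R:|x|>R'\}\cup\{\infty\}$ is a free analytic arc of $\partial\Om$. A Riemann map $\Om\to\C_+$ which fixes $\infty$ therefore extends by reflection to a univalent function on $\{|z|>R'\}$, real on the real axis. Composition with exactly one affine automorphism of $\C_+$ brings it to the form \eqref{g}.

ii) By the first classical fact, $f$ extends to a univalent function $w+O(1/w)$ on $\{|w|>2R'\}$. It extends to the lower half-plane by reflection. By the same fact, $|z|>4R$ implies $|g(z)|>2R$. Hence $|f(w)|\le4R$ for non-real $w$ with $|w|\le2R$, and so $|f-\wt f|\le8R$ there. The maximum principle gives this bound for $|w|\ge2R$.

iii) We have
$$
\frac{g(z)-g(w)}{z-w}=1-\sum_{m,n\ge1}a_{m+n-1}z^{-m}w^{-n}.
$$
Taking the logarithm, we see that $\gamma_{mn}-a_{m+n-1}$ is a polynomial in the $a_j$ with $j\le m+n-3$. Thus $a_{2k-1}$ occurs in $(\gamma_{mn})_{m,n=1}^k$ only in the entry $\gamma_{kk}$, with coefficient $1$. This gives \eqref{tri}.
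\end{proof}

\subsection{Solutions at low energy}
In the rest of this section we assume, after a dilation, that $\Om\in\cD_1$ and that $\rho=1$ for $|z|\ge1$. Let $h$ be the Hilbert space of sequences with the norm $(\sum_{n\ge1}n|\phi_n|^2)^{1/2}$, and let $h^*$ be its dual with respect to $\ell^2$. We identify $\phi$ with the function $\sum\phi_n\sin n\theta$ on the upper unit semicircle. The operator $\cN=\diag(n)$ maps $h$ onto $h^*$. We set
$$
E=\frac{\la^2}{4},\qquad \zeta=2\log\frac\la2-i\pi,\qquad
\omega_n=\frac{E^n}{n!\,(n-1)!},\qquad W(E)=\diag(\omega_n).
$$
The mapping $\la\mapsto\zeta$ is a bijection of $\Lambda$ onto $\C$, and $E=-e^\zeta$.

The radial equation has the following solutions, which are entire in $E$:
\begin{align*}
j_n(E,r)&=r^n\sum_{m\ge0}\frac{n!\,(-Er^2)^m}{m!\,(n+m)!},\\
y_n(E,r)&=r^{-n}\sum_{m=0}^{n-1}\frac{(n-m-1)!}{(n-1)!\,m!}(Er^2)^m
+\frac{(Er)^n}{(n-1)!}\sum_{m\ge0}\frac{(-Er^2)^m}{m!\,(n+m)!}(d_{mn}-2\log r).
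\end{align*}
Here $d_{mn}$ is the sum of the values of the digamma function at $m+1$ and $m+n+1$. With $\kappa_n=i\pi(\la/2)^n/(n-1)!$, the series for the Bessel functions \cite[10.2.2, 10.8.1]{N} give
\begin{equation}\label{hank}
\kappa_nH_n^{(1)}(\la r)=y_n-\zeta\omega_nj_n,\qquad
-\kappa_nH_n^{(2)}(\la r)=y_n-(\zeta+2\pi i)\omega_nj_n.
\end{equation}
It is clear from the series that the four functions
\begin{equation}\label{unif}
r^{-n}j_n,\qquad n^{-1}r^{-n}\partial_rj_n,\qquad r^ny_n,\qquad n^{-1}r^n\partial_ry_n
\end{equation}
are bounded uniformly in $n\ge1$, $|E|\le1$ and $1\le r\le r_1$, for every $r_1$. In particular, $y_n(E,1)=1+O(E)$ uniformly in $n$.

\begin{lemma}\label{l2}
There are $\ve_0\in(0,1)$ and a bounded analytic family of operators $T(E)$ on $h$, $|E|<\ve_0$, with the following property. Let $\beta\in h$, and let $\alpha_n=O(\delta^n)$ for every $\delta>0$. Then the function
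\begin{equation}\label{ser}
\sum_{n\ge1}\bigl(\alpha_nj_n(E,r)+\beta_ny_n(E,r)\bigr)\sin n\theta,\qquad r>1,
\end{equation}
extends to a solution of \eqref{eq} with $\la^2=4E$ if and only if $\beta=-T(E)\alpha$. The extension is unique.
\end{lemma}

\begin{proof}
Let $V$ consist of the restrictions of functions from $H_0^1(\Om)$ to $\Om'=\Om\cap\{|z|<1\}$. Near the unit circle $\Om$ coincides with $\C_+$. Odd reflection shows that the trace on the semicircle maps $V$ onto $h$, with kernel $H_0^1(\Om')$. By the Poincar\'e inequality, for small $|E|$ each $\phi\in h$ is the trace of a unique $u\in V$ with $\Delta u+4E\rho u=0$, and $u$ is analytic in $E$. The weak normal derivative $M(E)\phi=\partial_ru|_{r=1}$ defines an analytic family $M(E):h\to h^*$. By the Dirichlet principle,
\begin{equation}\label{dir}
\frac\pi2\langle M(0)\phi,\phi\rangle=\min\Bigl\{\int_{\Om'}|\nabla v|^2:\ v\in V,\ v|_{r=1}=\phi\Bigr\}\ge0.
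\end{equation}

Let $A,A',B,B'$ be the diagonal operators whose entries are $j_n,\partial_rj_n,y_n,\partial_ry_n$ at $r=1$. By \eqref{unif}, $A,B:h\to h$ and $A',B':h\to h^*$ are analytic in $E$. At $E=0$ they equal $I,I,\cN,-\cN$, respectively. Also by \eqref{unif}, the series \eqref{ser} converges in $H^1$ of each half-annulus $1<r<r_1$. It extends to a solution exactly when its Cauchy data match those of an interior solution, that is,
$$
A'\alpha+B'\beta=M(A\alpha+B\beta).
$$
The operator $M(0)+\cN$ is coercive, so $MB-B'$ is invertible for small $|E|$. It remains to put $T=(MB-B')^{-1}(MA-A')$.
\end{proof}

\begin{lemma}\label{l3}
\begin{enumerate}[i)]
\item The entries of $T(0)$ are $T_{nm}(0)=m\gamma_{mn}$.
\item The matrix $\Gamma=(\gamma_{mn})_{m,n\ge1}$ is positive semidefinite for a bump and negative semidefinite for a cavity.
\item Let $\Om$ be a bump or a cavity, and let $\xi\in\R^k\setminus\{0\}$ belong to the kernel of $(\gamma_{mn})_{m,n=1}^k$. Then
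\begin{equation}\label{alg}
F(g(z))=p(z),\quad z\in\Om,\qquad\text{where}\quad F=\sum_{m=1}^k\frac{\xi_m}{m}F_m,\quad p(z)=\sum_{m=1}^k\frac{\xi_m}{m}z^m,
\end{equation}
and $\Im p=0$ on $\partial\Om$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Since $f(w)\to\infty$ as $w\to\infty$, the map $g$ is bounded on bounded subsets of $\Om$. Hence $\Im g$ tends to zero at every finite boundary point, and so does the harmonic function $u=\Im F_m(g)$. By conformal invariance, $u$ has finite Dirichlet integral over bounded subsets of $\Om$. A compactly supported function in $H^1(\Om)\cap C(\overline\Om)$ which vanishes on $\partial\Om$ lies in $H_0^1(\Om)$, for any open set $\Om$. Thus $u$ solves \eqref{eq} with $\la=0$. By \eqref{faber},
$$
u=r^m\sin m\theta-m\sum_{n\ge1}\gamma_{mn}r^{-n}\sin n\theta,\qquad r\ge1,
$$
and Lemma \ref{l2} gives i).

ii) We have $T(0)=(M(0)+\cN)^{-1}(M(0)-\cN)$. Therefore
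$$
\Gamma=T(0)\cN^{-1}=\cN^{-1}-2(M(0)+\cN)^{-1}.
$$
For the half-plane $M(0)=\cN$. By \eqref{dir}, $M(0)\ge\cN$ for a bump, and $0\le M(0)\le\cN$ for a cavity. Inversion reverses the order of positive operators, which proves ii).

iii) Extend $\xi$ by zeros. Then $\langle\Gamma\xi,\xi\rangle=0$. Since $\Gamma$ is semidefinite, $\Gamma\xi=0$. By \eqref{faber}, identity \eqref{alg} holds near infinity, and hence in $\Om$. As in i), $\Im F(g)$ tends to zero on $\partial\Om$.
\end{proof}

\subsection{Jost function and direct scattering}
The operator $W(E)$ is of trace class. Regarding $E$ and $\zeta$ as independent variables, we define
$$
D(E,\zeta)=\det\bigl(I-\zeta T(E)W(E)\bigr),\qquad|E|<\ve_0,\quad\zeta\in\C.
$$
Its restriction to $E=-e^\zeta$ plays the role of the Jost function. The expansion in principal minors reads
\begin{equation}\label{koch}
D(E,\zeta)=\sum_{X}(-\zeta)^{|X|}\det T_X(E)\prod_{n\in X}\omega_n,\qquad|\det T_X(E)|\le C^{|X|}.
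\end{equation}
Here $X$ runs over the finite subsets of $\N$, $T_X=(T_{nm})_{n,m\in X}$ and $C=\sup\|T(E)\|$. In particular, $|D|\le\prod_n(1+C|\zeta|/n!)$. So $D(E,\cdot)$ is an entire function of order zero, and $D(E,0)=1$. We decrease $\ve_0$ so that $|y_n(E,1)|\ge1/2$ for all $n$ and $|E|<\ve_0$.

\begin{lemma}\label{l4}
\begin{enumerate}[i)]
\item A point $\la\in\Lambda$ with $|E|<\ve_0$ is a resonance if and only if $D(E,\zeta)=0$.
\item For all small $\la>0$,
\begin{equation}\label{detS}
\det S(\la)=\frac{D(E,\zeta+2\pi i)}{D(E,\zeta)}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
i) The sine coefficients of a solution satisfy the radial equations for $r>1$. By \eqref{hank}, an outgoing solution therefore has the form \eqref{ser} with $\alpha=-\zeta W\beta$. Its trace at $r=1$ lies in $h$, and $|y_n-\zeta\omega_nj_n|\ge1/4$ at $r=1$ for large $n$. Hence $\beta\in h$. By Lemma \ref{l2}, outgoing solutions are in one-to-one correspondence with the vectors $\beta\in h$ such that $\beta=\zeta TW\beta$.

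ii) For small $\la>0$ we have $\|\zeta TW\|<1$, so $\la$ is not a resonance. Let $u^-$ have finitely many non-zero entries. Put $v_n^\pm=u_n^\pm/\kappa_n$ and $\zeta'=\zeta+2\pi i$. By \eqref{hank}, the series \eqref{Sdef} equals \eqref{ser} with $\beta=v^+-v^-$ and $\alpha=-W(\zeta v^+-\zeta'v^-)$. Lemma \ref{l2} gives
$$
v^+=(I-\zeta TW)^{-1}(I-\zeta'TW)v^-.
$$
Conjugation by $\diag(\kappa_n)$ does not change principal minors, and \eqref{detS} follows.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
i) A dilation of $\Om$ by a factor $t$ multiplies $\gamma_{mn}$ by $t^{m+n}$, hence $c_k$ by $t^{2k}$, and it multiplies $\cL_k$ by $t^{-2k}$. So we may use the normalization of Section 2. Put
$$
D_k(E,s)=E^{k(k-1)/2}D(E,sE^{-k}).
$$
In \eqref{koch} the term with index $X$ now carries the power $E^{\nu(X)}$, where
$$
\nu(X)=\frac{k(k-1)}2+\sum_{n\in X}(n-k)=\sum_{n<k,\ n\notin X}(k-n)+\sum_{n>k,\ n\in X}(n-k).
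$$
Thus $\nu(X)\ge0$, with equality only for $X=\{1,\dots,k-1\}$ and $X=\{1,\dots,k\}$. The series is dominated by the expansion of $\prod_n(1+C|s|/n!)$. Hence $D_k$ is analytic in $\{|E|<\ve_0\}\times\C$. By Lemma \ref{l3}, $\det T_{\{1,\dots,N\}}(0)=N!\,\Delta_N$, and we obtain
\begin{equation}\label{D0}
D_k(0,s)=\frac{(-s)^{k-1}}{\prod_{n<k}((n-1)!)^2}\Bigl(\Delta_{k-1}-\frac{s\Delta_k}{((k-1)!)^2}\Bigr).
\end{equation}
Recall that $\Delta_{k-1}\ne0$. If $\Delta_k=0$, this polynomial has no non-zero root. Otherwise its only non-zero root is $s_k=((k-1)!)^2/c_k$.

By Lemma \ref{l4}, a point $\la$ of small modulus is a resonance if and only if $D_k(E,\zeta E^k)=0$. Moreover,
\begin{equation}\label{conv}
\la^{2k}\log\la=2^{2k-1}\zeta E^k+O(|\la|^{2k})
\end{equation}
uniformly in $\arg\la$. So every element of $\cL_k$ is $2^{2k-1}$ times a non-zero root of \eqref{D0}.

It remains to show that the limit is attained when $\Delta_k\ne0$. The equation $\zeta(-e^\zeta)^k=s_k$ has infinitely many solutions $\zeta_j$, given by the branches of the Lambert function. We have $|\zeta_j|\to\infty$, and hence $e^{\zeta_j}\to0$. Let $\zeta=\zeta_j+t$, $|t|\le1$, and $E=-e^\zeta$. Then, uniformly in $t$,
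$$
E\to0,\qquad\zeta E^k=s_ke^{kt}(1+t/\zeta_j)\to s_ke^{kt},\qquad D_k(E,\zeta E^k)\to D_k(0,s_ke^{kt}).
$$
The last function has an isolated zero at $t=0$. By the Hurwitz theorem, there are $t_j\to0$ such that $\zeta_j+t_j$ corresponds to a resonance for all large $j$. Along these resonances $\zeta E^k\to s_k$, and \eqref{conv} yields \eqref{lim}.

ii) Let $U=\C_+\setminus\overline\Om$ for a bump, and $U=\Om\cap\{\Im z<0\}$ for a cavity. By assumption, $U$ is a non-empty bounded open set, and $\partial U\subset\partial\Om\cup\R$. Suppose that $\Delta_k=0$ for some $k$. Lemma \ref{l3} gives a non-constant real polynomial $p$ with $\Im p=0$ on $\partial U$. By the maximum principle $\Im p=0$ in $U$, which is impossible. Hence all upper left blocks of $\Gamma$ are definite, with the sign given in Lemma \ref{l3}. This is also the sign of every $c_k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
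We first show that b) implies a), with a smaller $\ve$. Apply the same dilation to both domains and take a common $\ve_0$. By \eqref{detS},
\begin{equation}\label{per}
D(E,\zeta+2\pi i)\wt D(E,\zeta)-D(E,\zeta)\wt D(E,\zeta+2\pi i)=0
\end{equation}
when $E=-e^\zeta$ and $\zeta$ lies on a horizontal half-line. By analyticity, this holds for $E=-e^\zeta$ in the whole half-plane $\Re\zeta<\log\ve_0$.

Now fix $E$ with $0<|E|<\ve_0$. The left side of \eqref{per} is an entire function of $\zeta$ of order zero, and it vanishes on an arithmetic progression. Hence it vanishes identically, and $D(E,\cdot)/\wt D(E,\cdot)$ has period $2\pi i$. A zero or a pole of this quotient would give a progression of zeros of $D(E,\cdot)$ or of $\wt D(E,\cdot)$, which is impossible. So these two functions have the same zeros, with multiplicities. Both have order zero and equal $1$ at the origin. Thus $D=\wt D$, and a) follows from Lemma \ref{l4}.

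Next, assume a). Then $\cL_k=\wt\cL_k$ for all $k$. Suppose that for some $k\ge1$
\begin{equation}\label{ind}
\Delta_{k-1}=\wt\Delta_{k-1}\ne0,\qquad a_n=\wt a_n\quad\text{for }n\le2k-2.
\end{equation}
This is true for $k=1$. Theorem \ref{t2} i) gives $\Delta_k=\wt\Delta_k$, whether or not this number is zero. Then \eqref{tri} gives $a_{2k-1}=\wt a_{2k-1}$, and evenness gives $a_{2k}=\wt a_{2k}=0$. If $\Delta_k\ne0$, we have obtained \eqref{ind} with $k+1$ in place of $k$.

Consequently, if $\Om$ is non-degenerate, then all coefficients agree and $\Om=\wt\Om$. Together with Theorem \ref{t2} ii), this proves the last assertion of the theorem.

Finally, let each domain be a bump or a cavity, and let $k$ be the first index with $\Delta_k=0$. We know that $a_n=\wt a_n$ for $n\le2k$. So the upper left $k\times k$ blocks of $\Gamma$ and $\wt\Gamma$ coincide, and $F_m=\wt F_m$ for $m\le k$. Applying Lemma \ref{l3} iii) to both domains with the same $\xi$, we get $F(g)=p=F(\wt g)$ near infinity. Let $d\ge1$ be the degree of $F$. Since $g,\wt g=z+O(1/z)$, we have
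$$
0=F(g)-F(\wt g)=(g-\wt g)\,z^{d-1}(b+o(1)),\qquad z\to\infty,
$$
with $b\ne0$. Hence $g=\wt g$ near infinity, and $\Om=\wt\Om$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
i) Divide \eqref{tri} by $\Delta_{k-1}=c_1\cdots c_{k-1}$.

ii) The mapping is injective by i). For a non-degenerate bump all $c_k$ are positive by Lemma \ref{l3}, and the series \eqref{g} converges near infinity. It remains to prove surjectivity. This is a case of FitzGerald's univalence criterion \cite{F}. We include a proof, which uses the continuation argument of Calabi \cite{Ca}.

Let $c_k>0$, and suppose that the series \eqref{g} with the coefficients \eqref{rec} converges near infinity. Define $\gamma_{mn}$ by \eqref{gr}. Identity \eqref{tri} is purely algebraic, so $\Delta_k=c_1\cdots c_k>0$ for all $k$. Hence $\Gamma$ is positive definite. Choose real vectors $e_m\in\ell^2$ with $e_m\cdot e_n=\gamma_{mn}$, where the dot is the bilinear product. Since \eqref{gr} converges near infinity, $\|e_m\|$ grows at most exponentially.

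Let $f$ be the inverse of $g$ near infinity. It is odd and real on the real axis. The function $v(w)=\sum_mf(w)^{-m}e_m$ is analytic near infinity, with values in $\ell^2$, and \eqref{gr} becomes
\begin{equation}\label{ker}
\frac{f(w)-f(w')}{w-w'}=\exp\bigl(v(w)\cdot v(w')\bigr).
\end{equation}
By the Schur product theorem, this kernel is positive semidefinite on a real half-line. L\"owner's theorem \cite{L} states that a non-constant real $C^1$ function on an interval, whose divided differences form a positive semidefinite kernel, continues to an analytic map of $\C_+$ into $\C_+$. Thus $f:\C_+\to\C_+$, and
$$
G(w)=\log\frac{\Im f(w)}{\Im w}
$$
is real analytic in $\C_+$. Taking $w'=\bar w$ in \eqref{ker}, we get $\|v(w)\|^2=G(w)$ for large $w\in\C_+$.

This identity persists under analytic continuation of $v$ along a path in $\C_+$. At each point reached,
$$
\|v^{(n)}(w)\|^2=\partial^n\bar\partial^nG(w)\le C^{2n+1}(n!)^2,\qquad n\ge0,
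$$
where $C$ is uniform on compact subsets of $\C_+$. So the radius of convergence of the Taylor series of $v$ is bounded below along the path, and $v$ continues along all of it. By the monodromy theorem, $v$ is analytic in $\C_+$. Then \eqref{ker} holds in $\C_+\times\C_+$. Its right side does not vanish, so $f$ is univalent.

The domain $\Om=f(\C_+)\subset\C_+$ is simply connected and even, and it contains all points of $\C_+$ of large modulus. Hence it is an even bump, and its normalized conformal map is $g$. Its threshold constants are the given numbers $c_k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t4}]
For each $n$, the coefficients of $w^{-1},\dots,w^{-n}$ in $f$ are polynomials in $a_1,\dots,a_n$, and conversely.

i) By \eqref{lim} and \eqref{rec}, convergence of all threshold constants is equivalent to convergence of all Laurent coefficients of $f_j$ to those of $f$. By Lemma \ref{l1}, the functions $f_j-f$ are uniformly bounded on $(\C\cup\{\infty\})\setminus[-2R,2R]$. The assertion follows from the Montel theorem and the identity theorem.

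ii) By \eqref{rec}, $a_n=\wt a_n$ for $n\le2N$. Hence $f-\wt f=O(w^{-2N-1})$ at infinity. Write $w=R(t+1/t)$ with $|t|>1$. Lemma \ref{l1} and the Schwarz lemma give $|f-\wt f|\le8R|t|^{-2N-1}$. Since
$$
\Im w\le R(|t|-1/|t|)\le2R(|t|-1),
$$
we obtain \eqref{stab}. Under the additional assumptions, $\partial\Om=f(\R)$ and $\partial\wt\Om=\wt f(\R)$. Take $y=2R(\log N)/N\le R$. For $\Im w=y$ the right side of \eqref{stab} is at most $8R/N$. Therefore $|f(x)-\wt f(x)|\le2Ky^\varkappa+8R/N$ for all $x\in\R$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t5}]
Let $\widehat\Om$ be the union of $Q$, its mirror image and the positive imaginary half-axis. This half-axis is a crosscut of $\Om$, so $Q$ and $\widehat\Om$ are simply connected. Thus $\widehat\Om$ is an even bump or cavity. Extend the density from $Q$ to $\widehat\Om$ as an even function.

The odd and even parts of an outgoing solution in $\widehat\Om$ are again outgoing solutions. By reflection, they correspond exactly to the outgoing solutions in $Q$ with the Dirichlet and the Neumann condition on the wall. Hence the set of resonances of $\widehat\Om$ is $\cR_D\cup\cR_N$. By Theorem \ref{t1}, its part in $\{|\la|<\ve\}$ determines $\widehat\Om$, and therefore $Q$ and $\Om$.
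\end{proof}

\begin{thebibliography}{MSW}
\footnotesize

\bibitem[B]{B} G. Borg, Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe. Acta Math. 78 (1946), 1--96.

\bibitem[BKW]{BKW} B. M. Brown, I. Knowles, R. Weikard, On the inverse resonance problem. J. London Math. Soc. (2) 68 (2003), 383--401.

\bibitem[Ca]{Ca} E. Calabi, Isometric imbedding of complex manifolds. Ann. of Math. 58 (1953), 1--23.

\bibitem[CKL]{CKL} D. Choi, J. Kim, M. Lim, Analytical shape recovery of a conductivity inclusion based on Faber polynomials. arXiv:2001.05147.

\bibitem[C08]{C08} T. J. Christiansen, Resonances and balls in obstacle scattering with Neumann boundary conditions. arXiv:0801.0660.

\bibitem[C17]{C17} T. J. Christiansen, Resonant rigidity for Schr\"odinger operators in even dimensions. arXiv:1712.07636.

\bibitem[CD]{CD} T. J. Christiansen, K. Datchev, Low energy scattering asymptotics for planar obstacles. arXiv:2210.05744.

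\bibitem[CH]{CH} T. J. Christiansen, P. D. Hislop, Some remarks on resonances in even-dimensional Euclidean scattering. arXiv:1307.5822.

\bibitem[DH]{DH} K. Datchev, H. Hezari, Inverse problems in spectral geometry. In: Inside Out II, MSRI Publications 60; arXiv:1108.5755.

\bibitem[DZ]{DZ} S. Dyatlov, M. Zworski, Mathematical theory of scattering resonances. AMS, Providence, 2019.

\bibitem[F]{F} C. H. FitzGerald, On analytic continuation to a schlicht function. Proc. Amer. Math. Soc. 18 (1967), 788--792.

\bibitem[HZe]{HZe} A. Hassell, S. Zelditch, Determinants of Laplacians in exterior domains. arXiv:math/0002023.

\bibitem[HZw]{HZw} A. Hassell, M. Zworski, Resonant rigidity of $S^2$. J. Funct. Anal. 169 (1999), 604--609.

\bibitem[KLL]{KLL} H. Kang, H. Lee, M. Lim, Construction of conformal mappings by generalized polarization tensors. arXiv:1310.2699.

\bibitem[K]{K} E. Korotyaev, Inverse resonance scattering on the half line. Asymptot. Anal. 37 (2004), 215--226.

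\bibitem[KM]{KM} E. Korotyaev, D. Mokeev, Inverse resonance scattering for Dirac operators on the half-line. arXiv preprint, March 2020.

\bibitem[L]{L} K. L\"owner, \"Uber monotone Matrixfunktionen. Math. Z. 38 (1934), 177--216.

\bibitem[MSW]{MSW} M. Marletta, R. Shterenberg, R. Weikard, On the inverse resonance problem for Schr\"odinger operators. Comm. Math. Phys. 295 (2010), 465--484.

\bibitem[N]{N} F. W. J. Olver et al. (eds.), NIST handbook of mathematical functions. Cambridge University Press, 2010.

\bibitem[P]{P} Ch. Pommerenke, Univalent functions. Vandenhoeck \& Ruprecht, G\"ottingen, 1975.

\bibitem[Ze]{Ze} S. Zelditch, Inverse resonance problem for $\mathbb Z_2$-symmetric analytic obstacles in the plane. arXiv:math/0202075.

\bibitem[Zw]{Zw} M. Zworski, A remark on isopolar potentials. SIAM J. Math. Anal. 32 (2001), 1324--1326.

\end{thebibliography}

\end{document}
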